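\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ld}{\mathbb L^d}
\newcommand{\Ls}{\mathbb L^d_{\boxtimes}}
\newcommand{\lra}{\leftrightarrow}

\title{Analyticity of the percolation density via random restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos \& Panagiotis that the
percolation density of Bernoulli bond percolation on $\Z^d$, $d\geq 2$, is
analytic on $(p_c,1]$. We reveal the states of all edges except for a sparse
random set, and show that the number of unrevealed edges that still matter has
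an exponential tail. This exhibits the density as the mean of a random
polynomial of small degree, and replaces the inclusion--exclusion expansion
over interfaces used in earlier proofs.
\end{abstract}

\section{Introduction}

We give a new and short proof that the probability $\theta(p)$ that the origin
of $\Z^d$ lies in an infinite cluster depends analytically on $p$ throughout
the supercritical phase. The only result we quote from percolation theory is
the textbook estimate on which static renormalisation is based, and the earlier
proofs start from the same estimate.

\subsection{Background and motivation}

Kesten \cite{Ke81} proved that the mean cluster size is analytic below $p_c$,
and asked whether $\theta$ is analytic above $p_c$. His method is to extend the
polynomials $\Pr_p(|C_o|=n)$ to the complex plane and sum them. It needs these
probabilities to decay exponentially in $n$, which they fail to do for
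$p_c<p<1$ \cite{ADS}. Braga, Procacci \& Sanchis \cite{BPS} obtained
analyticity near $p=1$, and the question was settled by Georgakopoulos \&
Panagiotis \cite{GP}.

The proof in \cite{GP} builds on the renormalisation of Kesten \& Zhang
\cite{KZ} and Pete \cite{Pete}. It introduces separating components of bad
boxes, whose occurrence is defined through an auxiliary witness configuration,
and shows by path surgery that an occurring component forces $C_o$ to be
finite. It then expands $1-\theta$ by inclusion--exclusion over families of
such components, and counts these families using partitions of integers.
Martineau \& Panagiotis \cite{MP} adapted this scheme to transitive graphs of
polynomial growth, and D'Alimonte \& Gassmann \cite{DG} to FK-percolation. We
know of no earlier proof of a different kind for $\Z^d$, $d\geq 3$. The
analogous theorems for non-amenable graphs \cite{HH} and for the Gaussian free
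field \cite{PS} rest on exponential tails, for the volume and the capacity of a
finite cluster respectively, that are particular to those settings.

\subsection{Summary of results}

We prove the main theorem of \cite{GP}.

\begin{theorem}\label{main}
Let $d\geq 2$. The percolation density $\theta$ of Bernoulli bond percolation
on $\Z^d$ is analytic on $(p_c,1]$.
\end{theorem}

Here a function on $[0,1]$ is \emph{analytic at $p$} if, on a neighbourhood of
$p$ in $[0,1]$, it coincides with a function holomorphic in a complex disc
around $p$. The endpoint $p=1$ is included. A few more lines recover the
analyticity of the $k$-point functions, also due to \cite{GP}
(Theorem~\ref{tau}).

\subsection{Proof ideas}

Fix $p>p_c$. Sample percolation with parameter $p$, and then erase the state of
each edge with a small probability $s$. Filling in the erased edges with a
parameter $u\in[0,1]$ produces percolation with parameter $(1-s)p+su$, so it
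suffices to prove analyticity in $u$. If only $n$ of the erased edges can
affect whether $C_o$ is infinite, then the conditional probability of that
event is a polynomial in $u$ of degree at most $n$. Kesten's method applies as
soon as this random number $n$ has an exponential tail
(Section~\ref{sec tool}). The slow decay of the cluster size does no harm,
because the edges that were not erased never receive a complex weight.

To bound $n$, we declare a box bad if it is atypical or contains an erased
edge. A pivotal erased edge has two distinct clusters attached to it, one
reaching the origin and one reaching infinity. They cannot both cross a
connected layer of good boxes, so the bad component of the edge is about as
large as its distance from the origin, or larger. A Peierls count bounds the
total size of such components (Section~\ref{sec theta}).

The reason this is simpler than \cite{GP,MP} is that the geometry only has to
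supply an \emph{upper bound} on a set of pivotal edges, rather than an exact
formula for $\theta$. Thus we need no occurring interfaces or witnesses, no
inclusion--exclusion, no partitions of integers, and no estimates uniform
in~$p$.

Most of the ingredients are borrowed. Random restrictions come from circuit
complexity: H\aa stad's switching lemma \cite{Ha} says that certain Boolean
functions become simple after a random restriction, and Linial, Mansour \&
Nisan \cite{LMN} and Mansour \cite{Ma} turned this into bounds on Fourier
coefficients. Proposition~\ref{tool} combines that idea with Kesten's.
Bypassing a bad component along its good boundary is standard, see e.g.\
\cite{AP}, and Section~\ref{sec theta} is close to Pete's proof \cite{Pete}
that few edges join a finite cluster to the infinite one. Our contribution is
the observation that, after a random restriction, an estimate of this type
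already implies analyticity.

\section{The setup}

Throughout, $d\geq2$, and $\|\cdot\|$ is the supremum norm, in which we measure
distances and diameters. Let $\Ld=(\Z^d,E)$ be the nearest-neighbour lattice,
with origin $o$. In a \emph{configuration} $\omega\in\{0,1\}^E$, the edges with
value $1$ are \emph{open} and the others are \emph{closed}. The components of
the graph $(\Z^d,\{e:\omega(e)=1\})$ are the \emph{clusters}, and $C_v$ is the
cluster of $v$. We write $v\lra w$ if $w\in C_v$, and $v\lra\infty$ if $C_v$ is
infinite. Under $\Pr_p$ the edges are open independently with probability $p$.
We set $\theta(p):=\Pr_p(o\lra\infty)$ and $p_c:=\sup\{p:\theta(p)=0\}$. An
edge is \emph{pivotal} for an event $A$ in $\omega$ if changing its state
changes whether $\omega\in A$.

Let $\Ls$ be the graph on $\Z^d$ in which $x$ and $y$ are adjacent when
$\|x-y\|=1$. It will serve as the renormalised lattice. We call its vertices
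\emph{sites}, and adjacency and connectedness of sites always refer to $\Ls$.

\section{Preliminaries}

\subsection{Large clusters in a box}

The following is the standard input for static renormalisation. For $d\geq3$ it
is a consequence of the theorem of Grimmett \& Marstrand \cite{GM}, and for
$p=1$ it is trivial.

\begin{theorem}[{\cite[Theorem 7.61 and Lemma 7.104]{Gr}}]\label{box}
Let $p>p_c$. With $\Pr_p$-probability tending to $1$ as $n\to\infty$, the open
subgraph of $[-n,n]^d$ has a component that meets all $2d$ faces of this box,
and no other component of diameter at least $n/2$.
\end{theorem}

\subsection{Connectedness of boundaries}

The next fact is classical. For completeness we include Tim\'ar's proof
\cite{Ti}. Since $d\geq2$, the complement of a finite set of sites has exactly
one infinite component.

\begin{lemma}\label{boundary}
Let $K$ be a finite non-empty connected set of sites, let $U$ be the infinite
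component of its complement, and let $S$ be the set of sites of $U$ that have a
neighbour in $K$. Then $S$ is connected.
\end{lemma}
\begin{proof}
Every cycle of $\Ls$ is a sum of triangles modulo $2$. Indeed, unit cubes are
cliques, so by adding triangles we can replace each diagonal edge by a path of
$\Ld$. The cycles of $\Ld$ are sums of unit squares, and each square is a sum
of two triangles.

Suppose that $S$ splits into non-empty sets $S_1,S_2$ with no edge between
them, and let $F$ be the set of edges between $K$ and $S_1$. If a triangle has
an edge in $F$, then its third vertex lies in $K$ or in $S_1$, so it has
exactly two edges in $F$. Hence every cycle has an even number of edges in $F$.
But a cycle that steps from $K$ to $S_1$, runs inside $U$ to $S_2$, steps back
to $K$ and closes up inside $K$ has exactly one.
\end{proof}

\section{The basic technique}\label{sec tool}

A \emph{restriction} is an element $\xi$ of $\{0,1,*\}^E$. Its edges with value
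$*$ are called \emph{free}. A \emph{completion} of $\xi$ is a configuration
that agrees with $\xi$ on all edges that are not free. A set $R$ of free edges
\emph{decides} an event $A$ if any two completions that agree on $R$ are both
in $A$ or both outside $A$.

Given $p\in[0,1]$ and $s\in(0,1)$, let $\Pr_{p,s}$ be the law of the
restriction obtained by sampling a configuration from $\Pr_p$ and then making
each edge free with probability $s$, independently. We write $\Ex_{p,s}$ for
the corresponding expectation.

\begin{proposition}\label{tool}
Let $A$ be an event, and let $R=R(\xi)$ be a measurably chosen set of free
edges that decides $A$. Suppose that $\Pr_{p,s}(|R|\geq n)\leq Ce^{-cn}$ for
some $C,c>0$ and all $n\geq0$. Then $q\mapsto\Pr_q(A)$ is analytic at $p$.
\end{proposition}
\begin{proof}
Complete $\xi\sim\Pr_{p,s}$ by opening each free edge independently with
probability $u\in[0,1]$. The result has law $\Pr_{(1-s)p+su}$. Almost surely
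$R$ is finite, and then the conditional probability of $A$ given $\xi$ is
\[
h_\xi(u):=\sum_{J}u^{|J|}(1-u)^{|R|-|J|},
\]
where $J$ ranges over those subsets of $R$ for which $A$ holds when $J$ is open
and $R\setminus J$ is closed. Therefore
\begin{equation}\label{series}
\Pr_{(1-s)p+su}(A)=\sum_{n\geq0}H_n(u),\qquad\text{where }
H_n(u):=\Ex_{p,s}\big(h_\xi(u)\mathbf 1_{|R|=n}\big).
\end{equation}
Each $H_n$ is a polynomial. By the binomial theorem,
$|h_\xi(z)|\leq(|z|+|1-z|)^{|R|}$ for every $z\in\C$. Hence
$|H_n(z)|\leq Ce^{-cn/2}$ on the open set
\[
D:=\{z\in\C:|z|+|1-z|<e^{c/2}\},
\]
which contains $[0,1]$. So the series in \eqref{series} converges uniformly on
$D$, and its sum is holomorphic there by Weierstrass' theorem. It remains to
note that the affine map $u\mapsto(1-s)p+su$ takes $[0,1]$ onto a neighbourhood
of $p$ in $[0,1]$.
\end{proof}

To find a deciding set, it is enough to consider one edge at a time.

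\begin{lemma}\label{decide}
Let $\xi$ be a restriction, and let $R$ be a set of free edges containing every
free edge that is pivotal for $\{o\lra\infty\}$ in some completion of $\xi$.
Then $R$ decides $\{o\lra\infty\}$.
\end{lemma}
\begin{proof}
Given a completion $\omega$, obtain $\omega^-$ by closing all free edges
outside $R$. It suffices to show that $o\lra\infty$ in $\omega$ if and only if
$o\lra\infty$ in $\omega^-$. The `if' part is clear. Suppose that the cluster
$C$ of $o$ in $\omega^-$ is finite. Starting from $\omega$, close one by one
the finitely many free edges outside $R$ that have an endvertex in $C$. No step
changes whether $o\lra\infty$, and at the end the cluster of $o$ is $C$. So the
cluster of $o$ in $\omega$ is finite too.
\end{proof}

\section{Analyticity of $\theta$ above the threshold}\label{sec theta}

Fix $p\in(p_c,1]$. We will find $s>0$ and a set $R$ to which
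Proposition~\ref{tool} applies.

\subsection{Good and bad sites}

Let $N$ be a positive integer. To each site $x$ we associate the \emph{cube}
$Q_x$ and the \emph{box} $B_x$, namely the subgraphs of $\Ld$ induced by
\[
Q_x:=2Nx+[-N,N]^d\qquad\text{and}\qquad B_x:=2Nx+[-3N,3N]^d.
\]
Every edge of $\Ld$ lies in some cube. Two distinct cubes $Q_x,Q_y$ intersect
exactly when $x$ and $y$ are adjacent, and in that case $Q_y\subset B_x$.

A \emph{long path} is an open path of diameter at least $2N$. Given a
restriction $\xi$, we call the site $x$ \emph{good} if
\begin{enumerate}[(i)]
\item $B_x$ contains no free edge;
\item $Q_x$ contains a long path; and
\item any two long paths in $B_x$ are joined by an open path in $B_x$.
\end{enumerate}
Otherwise $x$ is \emph{bad}. This depends only on the values of $\xi$ in $B_x$.

By Theorem~\ref{box}, applied with $n=N$ and $n=3N$, a sample of $\Pr_p$
satisfies (ii) and (iii) with probability tending to $1$ as $N\to\infty$. For
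fixed $N$, the probability of (i) tends to $1$ as $s\to0$. We may therefore fix
first $N$ and then $s\in(0,1)$ so that for every site $x$,
\begin{equation}\label{delta}
\Pr_{p,s}(x\text{ is bad})\leq\delta:=(4\cdot9^d)^{-3\cdot4^d}.
\end{equation}

For a bad site $x$, let $K_x$ be its \emph{bad component}, i.e.\ the maximal
connected set of bad sites containing $x$. Define
\[
W:=\{x\text{ bad}:\|x\|\leq|K_x|+1\},\qquad
R:=\{\text{free edges lying in $Q_x$ for some }x\in W\}.
\]
Note that $W$ contains every infinite bad component.

\subsection{Locating the pivotal edges}

The two lemmas of this subsection are deterministic, and hold for every
restriction $\xi$.

\begin{lemma}\label{arms}
Let $x$ be a bad site with $K_x$ finite, and let $\omega$ be a completion of
$\xi$. Then at most one cluster of $\omega$ meets both $Q_x$ and the union of
the cubes $Q_{x'}$ with $\|x'-x\|\geq|K_x|+2$.
\end{lemma}
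\begin{proof}
Let $U$ and $S$ be as in Lemma~\ref{boundary} for $K:=K_x$. Every $y\in S$ is
good by the maximality of $K$, so the long paths in $B_y$ exist and all lie in
a single cluster $C(y)$ of $\omega$. If $y,y'\in S$ are adjacent, then a long
path in $Q_y$ lies in both $B_y$ and $B_{y'}$, whence $C(y)=C(y')$. As $S$ is
connected, $C(y)$ is the same cluster $C^*$ for all $y\in S$.

Now let $C$ be a cluster meeting $Q_x$ and $Q_{x'}$, where
$\|x'-x\|\geq|K|+2$. All sites of $K\cup S$ are within distance $|K|$ of $x$.
Hence $x'$ lies in $U$, at distance at least $2$ from $S$. The sites whose
cubes meet $C$ form a connected set containing $x\in K$ and $x'\in U$, and a
path can enter $U$ only through $S$. So $C$ meets $Q_y$ for some $y\in S$.
Since $\|x'-y\|\geq2$, a path in $C$ from $Q_y$ to $Q_{x'}$ has to reach the
boundary of $B_y$. Stopped when it first does so, it is a long path in $B_y$.
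Thus $C=C(y)=C^*$.
\end{proof}

\begin{lemma}\label{R decides}
The set $R$ decides $\{o\lra\infty\}$.
\end{lemma}
\begin{proof}
Let $e$ be a free edge that is pivotal for $\{o\lra\infty\}$ in a completion
$\omega$. We may assume that $e$ is closed in $\omega$. Then $C_o$ is finite,
and $e$ joins it to an infinite cluster. Let $Q_x$ be a cube containing $e$, so
that both clusters meet $Q_x$. The site $x$ is bad by (i). If
$\|x\|\geq|K_x|+2$, then these two clusters contradict Lemma~\ref{arms},
because $o\in Q_0$. Hence $x\in W$ and $e\in R$, and Lemma~\ref{decide}
applies.
\end{proof}

\subsection{Exponential tail of $|W|$}

\begin{lemma}\label{tail}
We have $\Pr_{p,s}(|W|\geq n)\leq2^{1-n}$ for every $n\geq1$.
\end{lemma}
\begin{proof}
Call a finite set of sites \emph{heavy} if it is connected, contains $0$, and
at least a third of its sites are bad. We claim that if $|W|\geq n$, then there
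is a heavy set of size at least $n$.

If some bad component is infinite, join $0$ to it by a path and append a large
enough finite connected part of it. Otherwise, choose $x_1,\dots,x_k\in W$ in
distinct bad components such that $b:=\sum_i|K_{x_i}|\geq n$. Take the union of
these components, and add a shortest path from $0$ to each $x_i$. The $i$th
path adds at most $\|x_i\|\leq|K_{x_i}|+1\leq2|K_{x_i}|$ sites. So the
resulting connected set has at most $3b$ sites, of which at least $b$ are bad.
This proves the claim.

There are at most $9^{dm}$ connected sets of $m$ sites containing $0$, since
each is the range of a walk of length $2(m-1)$ from $0$ around a spanning tree,
and $\Ls$ has degree less than $3^d$. If such a set is heavy, then one of its
$2^m$ subsets consists of at least $m/(3\cdot4^d)$ bad sites that are congruent
to each other modulo $4\Z^d$. Congruent sites have disjoint boxes, so they are
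bad independently. By \eqref{delta}, a heavy set of size $m$ exists with
probability at most
\[
9^{dm}\,2^m\,\delta^{m/(3\cdot4^d)}=2^{-m}.
\]
Summing over $m\geq n$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $R$ decides $\{o\lra\infty\}$ by Lemma~\ref{R decides}. If $M$ denotes
the number of edges in a cube, then $|R|\leq M|W|$, and so
$\Pr_{p,s}(|R|\geq n)\leq2\cdot2^{-n/M}$ by Lemma~\ref{tail}. By
Proposition~\ref{tool}, $\theta$ is analytic at $p$, which was an arbitrary
point of $(p_c,1]$.
\end{proof}

\subsection{The $k$-point functions}

For a finite non-empty set $X$ of vertices, let $\tau_X(p)$ be the probability
that $X$ lies in a single cluster, and $\tau^f_X(p)$ the probability that it
lies in a single finite cluster.

\begin{theorem}\label{tau}
The functions $\tau_X$ and $\tau^f_X$ are analytic on $(p_c,1]$.
\end{theorem}
\begin{proof}
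For each $v\in X$ choose a site $y$ with $v\in Q_y$, and define $R_v$ like $R$,
with $\|x-y\|$ in place of $\|x\|$. By translation invariance and
Lemma~\ref{tail}, the size of $R':=\bigcup_{v\in X}R_v$ has an exponential
tail. The proof of Lemma~\ref{R decides} shows that $R'$ decides
$\{v\lra\infty\}$ for every $v\in X$.

Let $v,w\in X$. A closed free edge that is pivotal for $\{v\lra w\}$ in some
completion joins the distinct clusters $C_v$ and $C_w$, so it lies in $R'$ by
Lemma~\ref{arms}. If opening all free edges outside $R'$ in a completion
connects $v$ to $w$, then so does opening finitely many of them. None of these
is ever pivotal, so $v$ and $w$ were connected already. Hence $R'$ decides
$\{v\lra w\}$ as well. The events defining $\tau_X$ and $\tau_X^f$ are Boolean
combinations of events decided by $R'$, and Proposition~\ref{tool} applies to
them.
\end{proof}

\end{document}
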